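\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\pp}{{\mathcal P}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}

\newtheorem*{thrm}{Theorem}
\newtheorem*{clai}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{opr}{Definition}

\title{Families with no $s$ pairwise disjoint sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the size of a largest family of subsets of an $n$-element set without $s$ pairwise disjoint members. Frankl and Kupavskii found $e(sm+s-l,s)$ in three cases: for $l=2$ and $s\ge 5$ (or $s=4$ and $m$ even), for $m=1$, and for $s\ge lm+3l+3$.

We give a short proof of their theorem. The only outside fact it uses is the standard reduction to shifted families; in particular, it needs no stability theorem for the Erd\H os Matching Conjecture. For $l=2$ one argument covers all $s\ge 4$, and a few more lines give Quinn's theorem for $s=3$.
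\end{abstract}

\section{Introduction}

We write $[n]:=\{1,\ldots,n\}$ and $[a,b]:=\{a,\ldots,b\}$, and we abbreviate $\sum_{i\le k}\binom ni$ and $\sum_{i>k}\binom ni$ to $\binom n{\le k}$ and $\binom n{>k}$. A \textit{matching} is a collection of pairwise disjoint sets. The size of a largest matching in a family $\ff\subset 2^{[n]}$ is its \textit{matching number} $\nu(\ff)$.

\begin{opr}
For $n\ge s\ge 2$, let $e(n,s)$ be the largest size of a family $\ff\subset 2^{[n]}$ with $\nu(\ff)<s$.
\end{opr}

The question of finding $e(n,s)$ was raised by Erd\H os. The answer depends on the residue of $n$ modulo $s$, and Kleitman settled two of the residue classes.

\begin{thrm}[Kleitman \cite{Kl}]
For $s\ge 2$ and $m\ge 1$,
$$e(sm+s-1,s)=\binom{sm+s-1}{>m},\qquad e(sm,s)=\binom{sm-1}m+\binom{sm}{>m}.$$
\end{thrm}

For $s=3$ the remaining class was settled by Quinn \cite{Q}. Further progress was made by Frankl and Kupavskii \cite{FK}, who considered the following family.

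\begin{opr}
For $n=sm+s-l$, where $m\ge 1$ and $1\le l\le s$, put
$$\pp(s,m,l):=\bigl\{P\subset[n]: |P|+|P\cap[l-1]|\ge m+1\bigr\}.$$
\end{opr}

If the elements of $[l-1]$ get weight $2$ and the others get weight $1$, then each member of this family weighs at least $m+1$, while $[n]$ weighs $s(m+1)-1$. Hence $\nu(\pp(s,m,l))<s$. It is conjectured in \cite{FK} that $\pp(s,m,l)$ is extremal whenever $l\le\lceil s/2\rceil$. The purpose of this paper is to give a short proof of the main result of \cite{FK}.

\begin{thm}[Frankl and Kupavskii]\label{main}
We have $e(sm+s-l,s)=|\pp(s,m,l)|$ in each of the following cases:
\begin{align*}
&\mathrm{(i)}\ \ \ \ l=2\text{ and }s\ge 4,\\
&\mathrm{(ii)}\ \ \ m=1,\\
&\mathrm{(iii)}\ \ s\ge lm+3l+3.
\end{align*}
\end{thm}

In \cite{FK} the case $s=4$ of (i) is obtained for even $m$ only. Odd $m$, as well as Quinn's case $s=3$, are treated in \cite{FK34} by a discharging argument in several stages. We prove (i) in Section~\ref{sec3} and (ii), (iii) in Section~\ref{sec4}. The case $s=3$ is in Section~\ref{sec5}.

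More is known today when $m$ is fixed. Kupavskii and Sokolov \cite{KS1} solved the problem for $m=2$. For $s\ge s_0(m)$ the conjecture was proved in an approximate form in \cite{KS2} and in full by Chi and Wang \cite{CW}, and then Chi, Kupavskii, Sokolov and Wang \cite{CKSW} found $e(n,s)$ for all residues. These results do not contain Theorem~\ref{main}, in which $m$ may be comparable to $s$ or, in (i), arbitrarily larger.

\medskip
Let us say what is borrowed and what is new. Like \cite{FK}, our proof of (i) combines Kleitman's averaging \cite{Kl} with Katona's circle \cite{Ka}. The new point is that one correlation between the layers $m$ and $m+1$ bounds the excess of $\ff$ over $\pp(s,m,2)$ on every layer up to $m$. As a result, all we need to know about the circle is that a cycle of length $n$ has room for at most $\lfloor n/s\rfloor$ disjoint intervals of length $s$. The case analysis on the circle and the divisibility considerations of \cite{FK} disappear.

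The proof of (iii) in \cite{FK} draws on the uniform problem, the Erd\H os Matching Conjecture \cite{E}. It goes through a Hilton--Milner-type stability theorem, and uses Frankl's shadow inequality and his upper bounds from \cite{F87,F13}. The proof in \cite{KS2} also rests on a stability theorem. We keep the first step of \cite{FK}, which excludes certain matchings, and we use it in the same way as \cite{KS2} to find many missing $m$-sets. All the uniform theorems just listed are replaced by the elementary Lemma~\ref{uniform}, after which a single comparison handles all layers at once.

\section{Auxiliaries}\label{sec2}

Throughout the paper
$$c:=s-l,\qquad n:=sm+c,\qquad \pp:=\pp(s,m,l),$$
and $\ff\subset 2^{[n]}$ is a family with $\nu(\ff)<s$ and $|\ff|=e(n,s)$. We have to show that $|\ff|\le|\pp|$. It is standard (see \cite{F87}) that $\ff$ can be chosen to be both
\begin{itemize}
\item \textit{closed upward}: if $A\in\ff$ and $A\subset A'\subset[n]$, then $A'\in\ff$; and
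\item \textit{shifted}: if $A\in\ff$, $j\in A$, $i\notin A$ and $i<j$, then $(A\setminus\{j\})\cup\{i\}\in\ff$.
\end{itemize}
We choose it so. In particular, $\emptyset\notin\ff$.

A subset of $[n]$ is \textit{missing} if it is not in $\ff$, and $y(k)$ is the number of missing $k$-sets. Let $\ff_k$ and $\ff_{\le k}$ consist of the members of $\ff$ of size $k$ and of size at most $k$, respectively. Put
$$f_k:=|\ff_k|\Big/\binom nk,\qquad d_k:=1-f_k=y(k)\Big/\binom nk.$$
Adding a random new element to a random $k$-set shows that $f_k\le f_{k+1}$. Here and below all random choices are uniform.

\subsection{Averaging over partitions}

Let $(B_1,\ldots,B_s)$ be a random $s$-tuple of pairwise disjoint $m$-subsets of $[n]$, and let $Z$ be the set of the $c$ uncovered elements. Put
$$J:=|\{i: B_i\in\ff\}|,$$
so that $J\le s-1$ and $\mathrm E\,J=sf_m$. For $1\le u\le c$, let $C_u$ be the union of $B_1$ and a random $u$-subset of $Z$. Then $C_u$ is a random $(m+u)$-subset of $[n]$, and $\Pr[C_u\notin\ff]=d_{m+u}$. The idea of the next lemma is due to Kleitman \cite{Kl}; cf.\ \cite[Section~2.1]{FK}.

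\begin{lem}\label{extend}
If $1\le u\le c$ and $j\ge s-c/u$, then
$$\Pr[J=j]\le s\Pr[J=j,\ C_u\notin\ff].$$
\end{lem}

\begin{proof}
Fix a tuple with $J=j$. Since $u(s-j)\le c$, we can enlarge its $s-j$ missing sets by random pairwise disjoint $u$-subsets of $Z$. At least one of them remains missing. Therefore $\sum_{i=1}^s\Pr_Q[B_i\cup Q\notin\ff]\ge 1$, where $Q$ is a random $u$-subset of $Z$. Now sum over all tuples with $J=j$. By symmetry, the $s$ values of $i$ contribute equally.
\end{proof}

We will twice use the union bound in the following form.
\begin{itemize}
\item[$(*)$] If a random collection of sets always contains a member of a family $\mathcal E$, and contains any given set with probability at most $1/N$, then $|\mathcal E|\ge N$.
\end{itemize}
Call a matching \textit{short} if it consists of $k\le l$ sets of total size at most $k(m+1)-l$. For example, $l$ pairwise disjoint $m$-sets form a short matching. The following count appears in \cite{FK,KS2}.

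\begin{lem}\label{short}
If $l<s$ and $\ff$ contains a short matching, then $y(m+1)\ge\binom{n-lm-1}m$.
\end{lem}

\begin{proof}
A short matching of $k$ sets avoids some set $U$ of size $(s-k)(m+1)\ge n-lm$. A random partition of $U$ into $(m+1)$-sets always has a missing part. A given $(m+1)$-subset of $U$ is a part with probability $(s-k)/\binom{|U|}{m+1}=1/\binom{|U|-1}m$. Apply $(*)$.
\end{proof}

\subsection{Calculations}

\begin{clai}
Let $s\ge 3$, $0\le k\le m$ and $0\le a\le n$. Then
\begin{align}
\binom n{\le k}&\le\frac{s-1}{s-2}\binom nk,\label{geom}\\
\binom{n-a}k&\ge\Bigl(1-\frac as\Bigr)\binom nk,\label{avoid}\\
c\binom nm&\le\binom n{m+1}\le\binom n{m+2}&&\text{if } s\ge 4\text{ and }l<s,\label{grow}\\
(s-2)\binom n{\le m}&\le\binom n{m+1}&&\text{if } l=2.\label{two}
\end{align}
\end{clai}

\begin{proof}
For $1\le i\le m$ we have $\binom ni\ge(s-1)\binom n{i-1}$, which gives \eqref{geom}. A random $k$-set meets $[a]$ with probability at most $ak/n\le a/s$, which gives \eqref{avoid}. The inequalities \eqref{grow} amount to $n-m\ge c(m+1)$ and $n\ge 2m+3$. Finally, if $l=2$, then $\binom n{m+1}=\bigl(s-2+\frac m{m+1}\bigr)\binom nm$, while \eqref{geom} gives $(s-2)\binom n{\le m-1}\le(s-1)\binom n{m-1}=\frac m{m+1}\binom nm$.
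\end{proof}

\subsection{An inequality for the uniform case}

The next lemma joins two old arguments: the maximum degree bound of Erd\H os \cite{E} and Frankl's averaging for nested families \cite[Theorem~3.1]{F13}. It is the only place where we use that $\ff$ is shifted.

\begin{lem}\label{uniform}
If $m\ge 2$ and $\nu(\ff_m)<l$, then
$$|\ff_m\setminus\pp|\le\frac{(l-1)m}{s-l+1}\,|\pp\setminus\ff|.$$
\end{lem}

\begin{proof}
For $i\in[l]$ put $\LL_i:=\bigl\{E\subset[l+1,n]: E\cup\{i\}\in\ff_m\bigr\}$. The family $\hh:=\ff_m\setminus\pp$ consists of the members of $\ff_m$ contained in $[l,n]$. The element $l$ lies in $|\LL_l|$ of them, and by shiftedness no element lies in more. The union of a maximal matching in $\hh$ has at most $(l-1)m$ elements and meets every member of $\hh$. Thus
\begin{equation}\label{degree}
|\hh|\le(l-1)m\,|\LL_l|.
\end{equation}

Take $s$ random pairwise disjoint $(m-1)$-subsets of $[l+1,n]$, and let $t_i$ of them belong to $\LL_i$. By shiftedness, $t_1\ge\ldots\ge t_l$. There is an $i\in[l]$ with $t_i\le l-i$. Indeed, otherwise we could pick distinct ones among these sets from $\LL_l,\LL_{l-1},\ldots,\LL_1$ in turn, and obtain $l$ pairwise disjoint members of $\ff_m$. For this $i$ we have
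$$\sum_{k=1}^{l-1}(s-t_k)\ge(l-i)(s-t_i)\ge t_l\,(s-l+1).$$
Taking expectations and multiplying by $\frac 1s\binom{n-l}{m-1}$, we get
$$\sum_{k=1}^{l-1}\Biggl(\binom{n-l}{m-1}-|\LL_k|\Biggr)\ge(s-l+1)|\LL_l|.$$
The left hand side counts the missing $m$-sets $E\cup\{k\}$ with $E\subset[l+1,n]$ and $k<l$. All of them lie in $\pp\setminus\ff$, so the lemma follows from \eqref{degree}.
\end{proof}

\section{Proof of the statement (i) of Theorem \ref{main}}\label{sec3}

In this section $l=2$ and $c=s-2\ge 2$. Since $|\pp|=\binom{n-1}{m-1}+\binom n{>m}$, it is enough to prove that
\begin{equation}\label{goal}
|\ff_{\le m}|\le\binom{n-1}{m-1}+y(m+1)+y(m+2).
\end{equation}
We compare both sides with the quantity
$$\beta:=\sum_{i=1}^s\Pr[B_i\in\ff,\ C_1\notin\ff]=\sum_{j=1}^{s-1}j\Pr[J=j,\ C_1\notin\ff].$$

\begin{lem}\label{three}
We have
$$\mathrm{(a)}\ \ f_{m-1}\le\beta,\qquad \mathrm{(b)}\ \ f_m\le\frac mn+\beta,\qquad \mathrm{(c)}\ \ \beta\le(s-2)d_{m+1}+d_{m+2}.$$
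\end{lem}

Let us first see that the lemma implies \eqref{goal}. By (a), $f_k\le\beta$ for all $k<m$. Hence, by (b) and (c),
$$|\ff_{\le m}|-\binom{n-1}{m-1}\le\beta\binom n{\le m}\le\bigl((s-2)d_{m+1}+d_{m+2}\bigr)\binom n{\le m}\overset{\eqref{grow},\eqref{two}}{\le}y(m+1)+y(m+2).$$

\begin{proof}[Proof of Lemma \ref{three}]
(a) Partition $[n]$ at random into one $(m-1)$-set and $s-1$ sets of size $m+1$. If the first set is in $\ff$, then one of the others is missing. Therefore
\begin{equation}\label{lower}
f_{m-1}\le(s-1)\Pr[E\in\ff,\ C\notin\ff],
\end{equation}
where $(E,C)$ is a random pair of disjoint sets of sizes $m-1$ and $m+1$. We can generate this pair by taking $C=C_1$ and letting $E$ be a random $(m-1)$-subset of $B_2$. Then $E\in\ff$ implies $B_2\in\ff$. So $f_{m-1}\le(s-1)\Pr[B_2\in\ff,\ C_1\notin\ff]$, and this is at most $\beta$ by the symmetry between $B_2,\ldots,B_s$.

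\medskip
(b) Let $(x_i)_{i\in\mathbb Z_n}$ be a random ordering of $[n]$ around a circle, and put
$$A_r:=\{x_{rm+1},\ldots,x_{rm+m}\}\qquad\text{for } r\in\mathbb Z_n.$$
(Different indices may give the same arc; this does not matter.) For each $r$ the tuple $(A_r,\ldots,A_{r+s-1})$ has the same distribution as $(B_1,\ldots,B_s)$. Call an index $r$ \textit{lonely} if $A_r\in\ff$ and $A_{r+1},\ldots,A_{r+s-1}\notin\ff$. The intervals $\{r,\ldots,r+s-1\}\subset\mathbb Z_n$ that start at lonely indices are pairwise disjoint, so there are at most $\lfloor n/s\rfloor=m$ lonely indices. Taking expectations, we get $\Pr[B_1\in\ff,\ J=1]\le m/n$. On the other hand, by symmetry and Lemma~\ref{extend} with $u=1$,
$$\Pr[B_1\in\ff,\ J\ge 2]=\sum_{j=2}^{s-1}\frac js\Pr[J=j]\le\sum_{j=2}^{s-1}j\Pr[J=j,\ C_1\notin\ff]\le\beta.$$
These two probabilities add up to $f_m$.

\medskip
(c) The second expression for $\beta$ gives $\beta\le(s-2)d_{m+1}+\Pr[J=s-1,\ C_1\notin\ff]$. In the last event $B_1$ is missing, being a subset of $C_1$, and so $B_2,\ldots,B_s\in\ff$. Then $C_2$, which is disjoint from these sets, is missing too. Thus the event has probability at most $d_{m+2}$.
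\end{proof}

\section{Proof of the statements (ii), (iii) of Theorem \ref{main}}\label{sec4}

Let $m=1$. The sets outside $\pp$ are $\emptyset$ and $n-l+1=2c+1$ singletons, so we need to find $2c+2$ missing sets. This is immediate if $\ff$ has fewer than $l$ singletons. Otherwise $\ff$ contains a short matching. As $\ff$ has at most $s-1$ singletons, we have $c\ge 1$ and $y(1)\ge c+1$, and Lemma~\ref{short} gives $y(2)\ge 2c-1$. Together with $\emptyset$, this makes $3c+1\ge 2c+2$ missing sets, which proves (ii).

\medskip
From now on $s\ge lm+3l+3$ and $m\ge 2$. In particular, $s\ge 7$ and $c\ge 2$. We are going to show that $\ff\subset\pp$. The first step is that of \cite[Section~4]{FK}, with a shorter computation.

\begin{lem}\label{noshort}
The family $\ff$ contains no short matching. In particular, $\nu(\ff_m)<l$.
\end{lem}

\begin{proof}
Put $y:=y(m+1)+y(m+2)$. Since $J\le s=l+c$, we have
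$$J\le l+\frac c2\,\mathbf 1[J\ge s-c]+\frac c2\,\mathbf 1[J\ge s-c/2].$$
By Lemma~\ref{extend}, the two events have probabilities at most $sd_{m+1}$ and $sd_{m+2}$. Taking expectations, we get $f_m\le\frac ls+\frac c2(d_{m+1}+d_{m+2})$, and then \eqref{grow} gives $|\ff_m|\le\frac ls\binom nm+\frac y2$. Since $|\ff|\ge|\pp|\ge\binom n{>m}$,
$$y\le|\ff_{\le m}|\le f_m\binom n{\le m}\overset{\eqref{geom}}{\le}\frac 65|\ff_m|\le\frac{6l}{5s}\binom nm+\frac 35\,y.$$
Thus $y\le\frac{3l}s\binom nm$. But by Lemma~\ref{short} and \eqref{avoid}, a short matching in $\ff$ would give
\[y\ge\Bigl(1-\frac{lm+1}s\Bigr)\binom nm\ge\frac{3l+2}s\binom nm.\qedhere\]
\end{proof}

Suppose that there is a set $A\in\ff\setminus\pp$, and put $i:=|A\cap[l-1]|$, so that $|A|\le m-i$. If $i=l-1$, then $A$ alone is a short matching. Hence $i<l-1$, and in particular $l\ge 2$.

The set $V:=[l,n]\setminus A$ has at least $n-l-m+1\ge(l-1)(m-1)$ elements. Choose random pairwise disjoint $(m-1)$-sets $E_x\subset V$, one for each $x\in[l-1]\setminus A$. The sets $E_x\cup\{x\}$ belong to $\pp$. Together with $A$ they form a matching of $l-i$ sets of total size at most
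$$(l-i)m-i=(l-i)(m+1)-l.$$
This matching is short, so one of the sets $E_x\cup\{x\}$ is missing. Any given set occurs among them with probability at most $1/\binom{|V|}{m-1}$. By $(*)$, \eqref{avoid} and $s\ge 2(l+m)$,
\begin{equation}\label{loss}
|\pp\setminus\ff|\ge\binom{n-l-m+1}{m-1}\ge\frac 12\binom n{m-1}.
\end{equation}

Next, $\nu(\ff_m)<l$ gives $J\le l-1$, and so $f_m\le\frac{l-1}s$. Therefore
$$|\ff_{\le m-1}|\le\frac{l-1}s\binom n{\le m-1}\overset{\eqref{geom}}{\le}\frac{l-1}s\cdot\frac{s-1}{s-2}\binom n{m-1}\le\frac ls\binom n{m-1}\overset{\eqref{loss}}{\le}\frac{2l}s\,|\pp\setminus\ff|.$$
Adding the bound of Lemma~\ref{uniform}, we obtain
$$|\ff\setminus\pp|\le|\ff_m\setminus\pp|+|\ff_{\le m-1}|\le\frac{(l-1)m+2l}{s-l+1}\,|\pp\setminus\ff|<|\pp\setminus\ff|,$$
because $s-l+1>lm+2l$. This contradicts $|\ff|\ge|\pp|$. Hence $\ff\subset\pp$, and Theorem~\ref{main} is proved.

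\section{Discussion}\label{sec5}

\subsubsection*{The case $s=3$}

A small change to Section~\ref{sec3} gives the theorem of Quinn, and so completes the case $l=2$, $s\ge 3$.

\begin{thrm}[Quinn \cite{Q}]
For all $m\ge 1$ we have $e(3m+1,3)=|\pp(3,m,2)|$.
\end{thrm}

\begin{proof}
We prove \eqref{goal} for $n=3m+1$. Put
$$p:=\Pr[B_2,B_3\in\ff],\qquad q:=\Pr[B_2\in\ff,\ B_3\notin\ff,\ C_1\notin\ff].$$
The first event forces $C_1\notin\ff$, so by symmetry $p+2q\le d_{m+1}$. Also, $\Pr[J=2]=3p$.

On the circle, suppose that $A_r\in\ff$ for exactly $m+t$ indices $r$. Each index is in three of the $n$ triples $(A_r,A_{r+1},A_{r+2})$, and no triple has three members of $\ff$. If $t\ge 1$, then at least $3(m+t)-n=3t-1\ge 2t$ triples have two members of $\ff$. The lower bound $2t$ is trivial for $t\le 0$. Taking expectations, we get $f_m\le\frac mn+\frac 32p$.

Let $E$ be a random $(m-1)$-subset of $B_2$. If $E,B_3\in\ff$, then the random $(m+2)$-set $[n]\setminus(E\cup B_3)$ is missing. Splitting the event in \eqref{lower} according to whether $B_3\in\ff$, we get $f_{m-1}\le 2q+2d_{m+2}$. Thus
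$$|\ff_{\le m}|-\binom{n-1}{m-1}\le\frac 32p\binom nm+(2q+2d_{m+2})\binom n{\le m-1}.$$
We have $\binom n{\le m-1}\le\frac m{m+1}\binom nm$ by \eqref{geom}, while
$$\binom n{m+1}=\frac{2m+1}{m+1}\binom nm\ge\frac 32\binom nm,\qquad \binom n{m+2}=\frac{2m+1}{m+2}\cdot\frac{2m}{m+1}\binom nm\ge\frac{2m}{m+1}\binom nm.$$
So the bound above is at most $(p+2q)\binom n{m+1}+d_{m+2}\binom n{m+2}\le y(m+1)+y(m+2)$.
\end{proof}

\subsubsection*{The range in (iii)}

The product $lm$ enters our proof twice: as the size of the cover in \eqref{degree}, and as the number of elements removed in Lemma~\ref{short}. The second loss is already present in \cite{FK}, and this is why the crude bound \eqref{degree} can replace the stability theorem without narrowing the range. To reach the conjectured range $l\le\lceil s/2\rceil$ for all $m$ along these lines, both steps would have to be improved.

\end{document}
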